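# THE RECONSTRUCTION THRESHOLD ON TREES CAN BE APPROXIMATED IN POLYNOMIAL TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state from an alphabet of size $q$ is broadcast from the root of the $B$-ary tree, each edge applying a stochastic matrix $M$. The reconstruction problem is *solvable* if level $n$ retains information on the root as $n\to\infty$. Janson and Mossel showed that the threshold for the robust version of this problem is given by the second eigenvalue of $M$. For the problem itself no comparable criterion is known.

Let $M_\theta$ be the chain in which each step of $M$ is replaced, with probability $1-\theta$, by a uniformly random state. Let $\theta_c$ be the value of $\theta$ at which reconstruction becomes solvable. We prove that for every $M$ the information at a single level determines $\theta_c$ to within $\varepsilon$. The depth of this level is polynomial in $q$, $1/\varepsilon$ and $\log B$. We deduce that $\theta_c$ can be computed to within $\varepsilon$ in randomized polynomial time for each fixed $B$, and in deterministic polynomial time for each fixed $q$. No symmetry, positivity or ergodicity is assumed. We also treat Galton–Watson trees.

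In the other direction, deciding solvability exactly is NP-hard, already on the binary tree and for matrices with positive entries.

*AMS subject classifications.* Primary 60K35; secondary 60J80, 68Q25, 82B26.

*Key words and phrases.* Reconstruction on trees, population dynamics, less noisy channels, computational complexity.

## 1. Introduction

This paper concerns the reconstruction threshold of an arbitrary Markov chain on a tree. Janson and Mossel [6] proved that the threshold for robust reconstruction is $B|\lambda_2(M)|^2=1$, and asked why the ordinary threshold is so much harder to find. We show that it can always be approximated efficiently when the degree or the alphabet is bounded. We also show that, unless P = NP, there is no exact criterion that can be checked in polynomial time. Section 3 extends the positive results to Galton–Watson trees. Earlier work is described in Section 1.2.

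### 1.1. Definitions and main results

Let $\mathcal A=\{1,\dots,q\}$ with $q\ge2$, and let $M$ be a stochastic matrix on $\mathcal A$. In the rooted $B$-ary tree, $B\ge2$, the children of a vertex in state $i$ receive independent states with law $M_{i,\cdot}$. We write $\sigma(x)$ for the state of $x$, $L_n$ for the $n$th level, and $\mu_i^n$ for the law of the states on $L_n$ when the root has state $i$. Total variation distance is denoted by $D_V$.

Fix a distribution $\nu$ on $\mathcal A$ with positive entries, viewed as a row vector. For $0\le\theta\le1$ put
$$N_\theta=\theta I+(1-\theta)\mathbf 1\nu,\qquad M_\theta=MN_\theta=\theta M+(1-\theta)\mathbf 1\nu. \tag{1}$$
This is the noise used in [6], applied here at every level instead of only the last.

**Definition 1.1.** (i) The chain $M$ is *solvable* if $\lim_n D_V(\mu_i^n,\mu_j^n)>0$ for some $i,j$.

(ii) The *reconstruction threshold* is $\theta_c=\sup\{\theta\in[0,1]: M_\theta\text{ is not solvable}\}$.

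Solvability is monotone in $\theta$ (see Section 2). With $\nu$ uniform, $M=I$ gives the ferromagnetic Potts model, and the matrix of proper colorings gives the antiferromagnetic one. Every matrix with positive entries has the form (1) with $\theta<1$.

For $0<\varepsilon<1$ we measure complexity by
$$\kappa=\frac{2}{\varepsilon\min_i\nu_i}. \tag{2}$$
For uniform noise, $\kappa=2q/\varepsilon$.

**Theorem 1.2.** *Given $B$ and rational $M,\nu,\varepsilon$, a number within $\varepsilon$ of $\theta_c$ can be computed*

(i) *with probability at least $2/3$, in time $(B\kappa)^{O(B)}$;*

(ii) *deterministically, in time $(B\kappa)^{O(q)}$.*

*Both bounds omit a factor polynomial in the length of the input.*

Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the dependence on $1/\varepsilon$ in (i) cannot be improved to a polynomial in $\log(1/\varepsilon)$.

**Theorem 1.3.** *It is NP-hard to decide whether a stochastic matrix with positive rational entries is solvable on the binary tree. It is also NP-hard to compute $\theta_c$ to within $2^{-b}$, when $B=2$, $\nu$ is uniform and $b$ is given in unary.*

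Theorem 1.2 rests on two estimates that are uniform over all chains. With $\mu_i^n$ taken for the chain $M_\theta$, let
$$\chi_n(\theta)=\sum_i\nu_i\,\chi^2\Big(\mu_i^n\,\Big\|\,\sum_j\nu_j\mu_j^n\Big). \tag{3}$$
This decreases in $n$ to a limit $\chi_\infty(\theta)$, which is positive exactly when $M_\theta$ is solvable. Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem 1.4.** *Let $M$ be any stochastic matrix and let $0\le\theta\le1-\varepsilon$.*

(i) *If $0<\delta\le1$ and $n\ge C\kappa^8\big(\kappa\log(B\kappa)+\log(1/\delta)\big)$, then*
$$\chi_\infty(\theta)\le\chi_n(\theta)\le\chi_\infty(\theta+\varepsilon)+\delta. \tag{4}$$

(ii) *If $M_\theta$ is solvable, then $\chi_\infty(\theta+\varepsilon)\ge\Delta$, where $\Delta=(B\kappa)^{-4q}$.*

**Corollary 1.5.** *Let $\varepsilon\le\theta\le1-\varepsilon$ and $n\ge C\kappa^9\log(B\kappa)$.*

(i) *If $M_{\theta-\varepsilon}$ is solvable, then $\chi_n(\theta)\ge\Delta$.*

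(ii) *If $M_{\theta+\varepsilon}$ is not solvable, then $\chi_n(\theta)\le\Delta/20$.*

*Moreover, for fixed $q$, $B$ and $\nu$, the threshold $\theta_c$ is a continuous function on the set of all stochastic matrices.*

### 1.2. Discussion

Reconstruction is solvable above the Kesten–Stigum bound $B|\lambda_2|^2=1$ [9, 15]. This bound is the threshold for the binary symmetric chain [2, 4], for nearly symmetric binary chains [3], and for Potts models with three or four states at large degree [16, 20]. Recent preprints [18] prove the same at every degree for three states and for the four-state ferromagnet.

The bound is not sharp in general [14], and it fails for Potts models with $q\ge5$ [20]. For such chains one has bounds and asymptotic formulas; see [23] for a recent sharp asymptotic result on random $k$-SAT. Their thresholds matter because they are the predicted locations of glass transitions on random graphs [13]. They also mark the limit of certain quantum sampling algorithms [7].

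In practice these thresholds are estimated by *population dynamics* [13], which iterates the recursion for the law of the root posterior on a finite sample. Its convergence as the sample grows is studied in [17]. The closest rigorous work is that of Bhatnagar and Maneva [1], whose computational method certifies non-reconstruction, and that of Gu, Roozbehani and Polyanskiy [5], who bound the information in the binary symmetric chain by comparing quantized channels. To our knowledge, no algorithm with a bound on its running time was known for the threshold of a general chain.

There are two obstacles. The recursion need not contract, so errors may grow at every level. Also, near a discontinuous transition the information can stay almost constant for many levels and then collapse, so a plateau does not certify a fixed point.

We handle the first obstacle with the "less noisy" order of Körner and Marton [10], in the $\chi^2$ form due to Makur and Polyanskiy [12]. This order is preserved by products (see [19]), and it was applied to trees in [5]. In this order a small relative error is offset by a small increase of $\theta$.

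For the second obstacle we keep the discrepancy of [6] as a quadratic form rather than a number. Its determinant can drop substantially only polynomially many times. At a level where it does not drop, we obtain a near fixed point for all relevant priors at once. A pigeonhole argument on its eigenvalues then deals with directions in which the information vanishes.

Theorem 1.4(ii) is a quantitative form of the arguments in [6] and [9, 15]. The randomized algorithm is a population dynamics that resamples by leverage scores, an idea from [21] (see also [11]). The deterministic algorithm matches moments on a grid, in the spirit of the channel quantization in [22].

Some questions remain open. We do not have an algorithm that is polynomial in $q$ and $B$ together, and our exponents are too large for practical use. We also do not know whether solvability is decidable exactly at the threshold.

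## 2. Proof

Put $w=1/\min_i\nu_i$ and $\gamma=\varepsilon/2$. Then $\kappa=w/\gamma$ and $2\le q\le w\le\kappa$. The letter $p$ denotes a probability row vector, and $e_i$ is the point mass at $i$. The letter $h$ denotes a row vector in $H=\{h:\sum_ih_i=0\}$, and $|h|$ is its Euclidean norm.

An *experiment* is a column vector $f=(f_1,\dots,f_q)^t$ of probability mass functions on a common countable set of outcomes. We write $f\otimes g$ for the componentwise product. Let $f_0$ be the experiment that reveals the state, and set
$$F_\theta f=(M_\theta f)^{\otimes B},\qquad f_n^\theta=F_\theta^nf_0.$$
Then $f_n^\theta=(\mu_1^n,\dots,\mu_q^n)^t$ for the chain $M_\theta$.

We call $f'$ a *garbling* of $f$ if $f_i'(y')=\sum_yf_i(y)G(y,y')$ for a Markov kernel $G$ that does not depend on $i$. This relation is preserved by $F_\theta$. Every experiment is a garbling of $f_0$. Also $N_sf$ is a garbling of $f$, and $N_sN_\theta=N_{s\theta}$. Hence $f_n^\theta$ is a garbling of $f_{n'}^{\theta'}$ whenever $\theta\le\theta'$ and $n\ge n'$.

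Define
$$S_f(p,h)=\sum_y\frac{(hf(y))^2}{pf(y)}, \tag{5}$$
omitting outcomes with $f(y)=0$. We use (5) only when $p$ is positive or when all $f_i$ have the same support. It is a nonnegative quadratic form in $h$, and it is convex in $p$. For a stochastic matrix $G$ and $0\le s\le1$,
$$S_{Gf}(p,h)=S_f(pG,hG),\qquad S_{N_sf}(p,h)\le sS_f(p,h). \tag{6}$$
The inequality holds because $hN_s=sh$ and $pN_s\ge sp$.

Let $\chi(f)=\sum_i\nu_iS_f(\nu,e_i-\nu)$, so that $\chi_n(\theta)=\chi(f_n^\theta)$. By Cauchy–Schwarz,
$$S_f(\nu,h)\le\chi(f)\sum_i h_i^2/\nu_i. \tag{7}$$

Let $\mathcal P=\{p:p\ge\gamma\nu\}$. Its extreme points are $p^i=(1-\gamma)e_i+\gamma\nu$. Every entry of a vector in $\mathcal P$ lies in $[1/\kappa,1]$.

**Definition 2.1.** (i) The *discrepancy form* of $f$ is $D_f(h)=\sum_iS_f(p^i,h)$.

(ii) We write $f\preceq_{a,\eta}g$ if $S_f(p,h)\le aS_g(p,h)+\eta|h|^2$ for all $p\in\mathcal P$ and $h\in H$.

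For $p\in\mathcal P$ we have
$$\kappa^{-2}D_f(h)\le S_f(p,h)\le D_f(h),\qquad S_f(p,h)\le\kappa|h|^2. \tag{8}$$
If $f\preceq_{a,\eta}g$ and $g\preceq_{a',\eta'}u$, then $f\preceq_{aa',\,\eta+a\eta'}u$. If $f\preceq_{a,\eta}g$, then $\chi(f)\le a\chi(g)+2\eta$.

**Lemma 2.2.** *Let $K=4B\kappa$ and $a\ge1$. If $f\preceq_{a,\eta}f'$ and $a\theta\le\theta'\le1-\gamma$, then $F_\theta f\preceq_{1,K\eta}F_{\theta'}f'$.*

*Proof.* We may assume $\theta>0$. For every $p$ we have $pM_{\theta'}\in\mathcal P$. So (6) gives
$$S_{M_\theta f}(p,h)\le\frac{\theta}{\theta'}S_f(pM_{\theta'},\theta'hM)\le S_{M_{\theta'}f'}(p,h)+\eta\|h\|_1^2. \tag{9}$$

Now let $p\in\mathcal P$, and let $g,u$ be experiments, where $u$ has components with a common support. For an outcome $y$ of $u$ put
$$p_i^y=\frac{p_iu_i(y)}{pu(y)},\qquad h_i^y=\frac{h_iu_i(y)}{pu(y)}-\frac{hu(y)}{pu(y)}\,p_i^y.$$
Then $h^y\in H$, and expanding the square gives
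$$S_{g\otimes u}(p,h)=S_u(p,h)+\sum_ypu(y)\,S_g(p^y,h^y). \tag{10}$$
By Cauchy–Schwarz,
$$\sum_ypu(y)\|h^y\|_1^2\le4\sum_y\frac{(\sum_i|h_i|u_i(y))^2}{pu(y)}\le4\sum_i\frac{h_i^2}{p_i}\le4\kappa|h|^2.$$
Replace the $B$ factors $M_\theta f$ by $M_{\theta'}f'$ one at a time. By (9) and (10), each replacement costs at most $4\kappa\eta|h|^2$. □

The next lemma says that one quadratic form controls the loss of information at all priors in $\mathcal P$.

**Lemma 2.3.** *If $f'$ is a garbling of $f$, then $S_{f'}\le S_f$, and for $p\in\mathcal P$,*
$$S_f(p,h)-S_{f'}(p,h)\le\kappa^3\big(D_f(h)-D_{f'}(h)\big).$$

*Proof.* Write $f=f(y)$ and $f'=f'(y')$, and let $G$ be the garbling kernel. Expanding the square shows that
$$S_f(p,h)-S_{f'}(p,h)=\sum_{y,y'}G(y,y')\,\frac{\big((hf)(pf')-(hf')(pf)\big)^2}{(pf)(pf')^2}.$$
Each numerator is the square of a linear function of $p$. It is therefore at most the sum of its values at the points $p^i$. Each denominator changes by a factor of at most $\kappa^3$ over $\mathcal P$. □

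**Lemma 2.4.** *Let $0<\beta,\eta<1$. The relation $f_n^\theta\preceq_{1+\beta,\eta}f_{n+1}^\theta$ fails for at most $2\kappa^6\beta^{-1}\log(2\kappa^2/\eta)$ values of $n$.*

*Proof.* Let $A_n(h)=D_{f_n^\theta}(h)+\eta|h|^2$ and $\beta'=\beta/\kappa^5$. These forms decrease in $n$. If $A_n\le(1+\beta')A_{n+1}$, then the relation holds by Lemma 2.3 and (8). Otherwise $\det A_n\ge(1+\beta')\det A_{n+1}$. The eigenvalues of every $A_n$ lie in $[\eta,2\kappa^2]$, so this happens at most $q\log(2\kappa^2/\eta)/\log(1+\beta')$ times. □

If Lemma 2.4 held with $\eta=0$, then Lemma 2.2 could be iterated forever. But each application of Lemma 2.2 multiplies the additive error by $K$. The following proof resets that error after every step.

*Proof of Theorem 1.4(i).* Set
$$\beta=\frac1{10\kappa},\qquad R=10^5B\kappa^5,\qquad T=\lceil20\kappa^7\log(2\kappa^2R^q/\delta)\rceil+1.$$
For $0\le j\le q$ let
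$$\theta_j=\theta+j/\kappa,\qquad\delta_j=\delta R^{-j},\qquad n_j=(q-j)T,$$
and write $f_n^j$ for $f_n^{\theta_j}$. Note that $(1+10\beta)\theta_j\le\theta_{j+1}\le1-\gamma$ for $j<q$.

Let $r_j$ be the number of eigenvalues of the discrepancy form of $f_{n_j}^j$ that are at least $\delta_j$. The forms increase with $j$ and the $\delta_j$ decrease. Hence $0\le r_0\le\dots\le r_q\le q-1$. Fix $j$ with $r_j=r_{j+1}=:r$, and put $\eta=18\delta_{j+1}/\beta$. Then $\delta R^{-q}\le\eta<1$. By Lemma 2.4 there is an $m$ with $n_{j+1}\le m<n_j$ such that $g=f_m^j$ satisfies
$$g\preceq_{1+\beta,\eta}F_{\theta_j}g. \tag{11}$$

Let $U\subseteq H$ be spanned by the $r$ leading eigenvectors of the discrepancy form of $f_{n_{j+1}}^{j+1}$. Write $h=h'+h''$ with $h'\in U$ and $h''\perp U$. The experiment $g$ and all $f_l^{j+1}$ with $l\ge m$ are garblings of $f_{n_{j+1}}^{j+1}$. So each such experiment $u$ satisfies
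$$S_u(p,h'')\le D_u(h'')\le\delta_{j+1}|h|^2\qquad(p\in\mathcal P). \tag{12}$$

Since $m<n_j$, there is an $r$-dimensional subspace on which $D_g(h)\ge\delta_j|h|^2$. For $h$ in that subspace, (12) gives
$$\sqrt{D_g(h')}\ge\big(\sqrt{\delta_j}-\sqrt{\delta_{j+1}}\big)|h|\ge\tfrac12\sqrt{\delta_j}\,|h|.$$
The projection of the subspace to $U$ is thus injective, and therefore onto. By (8) and the choice of $R$,
$$S_g(p,h)\ge\frac{\delta_j}{4\kappa^2}|h|^2\ge\frac{3K\eta}{\beta}|h|^2\qquad(p\in\mathcal P,\ h\in U). \tag{13}$$

We claim that
$$g\preceq_{1+10\beta,\eta}f_l^{j+1}\qquad\text{for all }l\ge m. \tag{14}$$
For $l=m$ this holds because $g$ is a garbling of $f_m^{j+1}$. Assume it for $l$, and put $u=f_{l+1}^{j+1}$. Lemma 2.2 gives
$$F_{\theta_j}g\preceq_{1,K\eta}u. \tag{15}$$
Together with (11), this yields $g\preceq_{1+\beta,3K\eta}u$. On $U$ the additive error is absorbed by (13), so
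$$S_g(p,h')\le aS_u(p,h'),\qquad a=\frac{1+\beta}{1-\beta}.$$
Apply the triangle inequality and (12), once to $g$ and once to $u$. For every $h\in H$ we get
$$\sqrt{S_g(p,h)}\le\sqrt{aS_u(p,h)}+3\sqrt{\delta_{j+1}}\,|h|.$$
Squaring,
$$S_g(p,h)\le(1+\beta)aS_u(p,h)+9(1+1/\beta)\delta_{j+1}|h|^2.$$
Since $(1+\beta)a\le1+10\beta$, this proves (14) for $l+1$.

So (15) holds for every $l\ge m$, and $2K\eta\le\delta$. For $n\ge qT$, monotonicity gives
$$\chi_n(\theta)\le\chi_{m+1}(\theta_j)\le\chi_{l+1}(\theta_{j+1})+\delta\le\chi_{l+1}(\theta+\varepsilon)+\delta.$$
Let $l\to\infty$. Finally, $qT\le C\kappa^8(\kappa\log(B\kappa)+\log(1/\delta))$. □

*Proof of Theorem 1.4(ii).* Let $\lambda_2$ be an eigenvalue of largest modulus of the map $h\mapsto hM$ on $H$.

*Case 1: $\sqrt B\,\theta|\lambda_2|\ge1-\varepsilon/4$.* Put $\lambda=(\theta+\varepsilon)\lambda_2$. Then $B|\lambda|^2\ge1+\varepsilon$. Choose $\phi\in\mathbb C^q$ such that $M_{\theta+\varepsilon}\phi-\lambda\phi$ is constant and $\max_{i,j}|\phi_i-\phi_j|=1$. For the chain $M_{\theta+\varepsilon}$ let
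$$Y=(B\lambda)^{-n}\sum_{x\in L_n}\phi(\sigma(x)).$$
Given root state $i$, the mean of $Y$ is $\phi_i$ plus a constant. Revealing the levels one by one bounds its variance by $\sum_{l\ge1}(B|\lambda|^2)^{-l}\le1/\varepsilon$. With the root drawn from $\nu$, the variance is therefore at most $2/\varepsilon$. Take $i,j$ with $|\phi_i-\phi_j|=1$. Cauchy–Schwarz and (7) give
$$1\le\frac2\varepsilon\,S_{f_n^{\theta+\varepsilon}}(\nu,e_i-e_j)\le\frac{4w}{\varepsilon}\,\chi_n(\theta+\varepsilon).$$
Thus $\chi_\infty(\theta+\varepsilon)\ge1/(2\kappa)\ge\Delta$.

*Case 2: $\sqrt B\,\theta|\lambda_2|<1-\varepsilon/4$.* Let $A$ be the map $h\mapsto\sqrt B\,\theta hM$ on $H$. Put
$$g_n=M_\theta f_n^\theta,\qquad E_n(h)=\max_iS_{g_n}(e_i,h),\qquad s_n=\max_{|h|=1}E_n(h).$$
The numbers $s_n$ decrease to a limit $s$, and $s>0$ because $M_\theta$ is solvable.

Suppose $s<1/(2B)$, and take $n$ so large that $s_n\le1/(2B)$. Fix $i$, write $g=g_n$, and let $a_{jk}=\sum_y(g_j-g_i)(g_k-g_i)/g_i$. Then $|a_{jk}|\le2s_n$. We have $|(1+a)^B-1-Ba|\le B^2a^2$ when $B|a|\le1$. Therefore
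$$S_{g^{\otimes B}}(e_i,h)=\sum_{j,k}h_jh_k(1+a_{jk})^B\le BS_g(e_i,h)+4B^2s_n^2\|h\|_1^2.$$
Since $g_{n+1}=M_\theta g_n^{\otimes B}$, (6) and convexity in $p$ give
$$E_{n+1}(h)\le E_n(hA)+4qB^2s_n^2|h|^2. \tag{16}$$
Iterate (16), use $\|A^l\|\to0$, and then let $n\to\infty$. This gives $s\le4qB^2s^2\sum_{l\ge0}\|A^l\|^2$.

In Schur form $A=A_0+A_1$. Here $A_0$ is diagonal with norm less than $1-\varepsilon/4$, and $A_1$ is strictly triangular with norm at most $2\sqrt{Bq}$. Any product of these two matrices containing $q-1$ factors $A_1$ vanishes. Hence
$$\sum_{l\ge0}\|A^l\|\le\sum_{j=0}^{q-2}(2\sqrt{Bq})^j(4/\varepsilon)^{j+1}\le(B\kappa)^{2q-2}.$$
It follows that $s\ge(B\kappa)^{2-4q}$. This bound also holds trivially if $s\ge1/(2B)$.

Finally, $e_iM_\theta\ge\varepsilon\nu$, so (6) and (7) give $s_n\le\kappa^2\chi_n(\theta)$. Thus $\chi_\infty(\theta+\varepsilon)\ge\chi_\infty(\theta)\ge\Delta$. □

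*Proof of Corollary 1.5.* Parts (i) and (ii) follow from Theorem 1.4 with $\delta=\Delta/20$.

For continuity, note that $n$ and $\Delta$ do not depend on $M$, and that $\chi_n(\theta)$ is uniformly continuous in $(M,\theta)$. Suppose $\theta_c(M)<1-3\varepsilon$, and take $\theta=\theta_c(M)+2\varepsilon$. By (i), $\chi_n(\theta)>\Delta/20$ for every $M'$ within a fixed distance of $M$. By (ii), $\theta_c(M')\le\theta_c(M)+3\varepsilon$. This inequality is trivial if $\theta_c(M)\ge1-3\varepsilon$. Now exchange $M$ and $M'$. □

The experiment $f_n^\theta$ has far too many outcomes to be stored, so we next show how to compress an experiment. Let
$$d(f,f')=\sup\big|S_{f\otimes u}(p,h)-S_{f'\otimes u}(p,h)\big|,$$
where the supremum is over all experiments $u$, all $p\in\mathcal P$ and all $|h|\le1$. This is a pseudometric, and $d(f\otimes g,f'\otimes g)\le d(f,f')$. If $d(f,f')\le\eta$, then $f\preceq_{1,\eta}f'$.

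To *round $f$ to $b$ bits*, we round each entry down to a multiple of $2^{-b}$ and collect the missing mass in one new outcome.

**Lemma 2.5.** *If $f,f'$ have the same outcomes, then $d(f,f')\le3\kappa^2\sum_{i,y}|f_i(y)-f_i'(y)|$. In particular, rounding an experiment with $N$ outcomes to $b$ bits moves it by at most $6\kappa^3N2^{-b}$.*

*Proof.* On the nonnegative orthant, the function $x\mapsto(hx)^2/px$ has partial derivatives $2th_i-t^2p_i$, where $t=hx/px$. Since $|t|\le\kappa$, these are at most $3\kappa^2$ in absolute value. □

**Lemma 2.6.** *Let $f$ be a finite rational experiment and let $0<\varphi<1$. In randomized time polynomial in the length of $f$, $\kappa$ and $1/\varphi$, one can find an experiment $f'$ with at most $(\kappa/\varphi)^C$ outcomes such that, with probability at least $1-\varphi$,*
$$f\preceq_{1+\varepsilon,0}f'\qquad\text{and}\qquad f'\preceq_{1+\varepsilon,0}f.$$

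*Proof.* Let $\pi(y)=\nu f(y)$ and $z(y)=f(y)/\pi(y)-\mathbf 1$. Then $\sum_y\pi z=0$ and $0\le1+z_i\le w$. For $p\in\mathcal P$,
$$S_f(p,h)=\sum_y\pi\,\frac{(hz)^2}{1+pz},\qquad\gamma\le1+pz\le w.$$
Let $\Sigma=\sum_y\pi zz^t$. Denote its rank by $r$, so $r<q$, and its pseudoinverse by $\Sigma^+$. Put $\ell(y)=z^t\Sigma^+z$. Then $\sum_y\pi\ell=r$, and
$$(hz)^2\le\ell\,h\Sigma h^t\le\ell\,wS_f(p,h).$$

Draw $N$ independent outcomes from the distribution $\pi(1+\ell)/(1+r)$. Let $z^k$ and $\ell_k$ be the values of $z$ and $\ell$ at the $k$th draw. Give this draw the weight $\omega_k=(1+r)/(N(1+\ell_k))$, and put
$$\widehat S(p,h)=\sum_k\omega_k\frac{(hz^k)^2}{1+pz^k}.$$
This sum has mean $S_f(p,h)$. Its terms are independent and lie between $0$ and $\kappa^2S_f(p,h)/N$. For $0<\zeta<1/4$, Chernoff's bound shows that its relative error exceeds $\zeta$ with probability at most $2\exp(-N\zeta^2/(3\kappa^2))$.

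Take a $(\zeta/\kappa)$-net of $\mathcal P$ in the maximum norm, with at most $(2\kappa/\zeta)^q$ points. Moving $p$ to a nearest net point changes both $S_f$ and $\widehat S$ by a factor $1+O(\zeta)$. For each net point, take a $1/4$-net of the unit sphere of the form $S_f(p,\cdot)$ modulo its kernel. This net has at most $9^q$ points, and it controls the quadratic form $\widehat S-S_f$ up to a factor $2$. By a union bound, for $N$ polynomial in $\kappa/(\zeta\varphi)$, with probability at least $1-\varphi/2$,
$$\widehat S(p,h)=(1+O(\zeta))\,S_f(p,h)\qquad\text{for all }p\in\mathcal P,\ h\in H.$$

It remains to turn the sample into an experiment. Let $W=\sum_k\omega_k$ and $Z=\sum_k\omega_kz^k$. Their means are $1$ and $0$. Both $\operatorname{Var}W$ and $\mathbb E\,Z^t\Sigma^+Z$ are at most $q/N$. So, with probability at least $1-\varphi/2$, we have $|W-1|\le\zeta$, and $\bar z=Z/W$ satisfies $\bar z^t\Sigma^+\bar z\le\zeta^2/w$. Since $\Sigma_{ii}\le w$, this implies
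$$|\bar z_i|\le\zeta,\qquad(h\bar z)^2\le\zeta^2S_f(p,h).$$
Define
$$f'(k)=\frac{\omega_k}{W}\big(\mathbf 1+(1-\zeta)(z^k-\bar z)\big).$$
Its entries are nonnegative and each component sums to $1$.

Compare $S_{f'}$ with $\widehat S$. The denominators $1+pz^k$ change by a factor $1+O(\zeta\kappa)$. By the triangle inequality, subtracting $\bar z$ in the numerators changes the square root of the sum by at most $\zeta\sqrt{WS_f/\gamma}$. Thus $S_{f'}=(1+O(\zeta\kappa))S_f$ on $\mathcal P$. Take $\zeta=\varepsilon/(C\kappa)$. All steps use rational linear algebra. □

**Lemma 2.7.** *Let $f$ be a finite rational experiment whose nonzero entries are at least $2^{-b}$, where $b\ge\kappa$ is an integer. In time polynomial in $b^q$ and the length of $f$, one can find an experiment $f'$ with at most $(Cb)^{2q}$ outcomes and $d(f,f')\le3\kappa\,3^{-b}$.*

*Proof.* Write $f(y)=\pi(y)x(y)$ with $\pi=\nu f$. Each nonzero coordinate of $x(y)$ lies in $[2^{-b},w]$. Group the outcomes into cells according to the dyadic interval containing each coordinate, treating $0$ as a separate value. There are at most $(Cb)^q$ cells.

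In each cell, replace $\pi$ by nonnegative weights $\pi'$ that give the same sum to every polynomial in $x$ of degree at most $b+1$. A basic solution of this linear system has at most $(b+2)^q$ nonzero weights, and can be found in polynomial time. Set $f'=\pi'x$. It is an experiment because linear functions are preserved.

Fix an outcome of another experiment $u$, with probability vector $(u_i)$. On a cell, the function
$$\Phi(x)=\frac{(\sum_ih_iu_ix_i)^2}{\sum_ip_iu_ix_i}$$
either vanishes or has denominator $c(1+t(x))$, with $c>0$, $t$ affine and $|t|\le1/3$. In the latter case $\Phi\cdot(1-(-t)^b)$ is a polynomial of degree at most $b+1$. Hence $S_{f\otimes u}$ and $S_{f'\otimes u}$ differ by a relative error of at most $3\cdot3^{-b}$. Now use (8). □

*Proof of Theorem 1.2.* It suffices to achieve error $4\varepsilon$ when $1/\varepsilon\ge5$ is an integer. Let $n=\lceil C\kappa^9\log(B\kappa)\rceil$ be as in Corollary 1.5, and let $\eta=(3K)^{-n}\Delta/40$.

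For each multiple $\theta$ of $\varepsilon$ in $[2\varepsilon,1-2\varepsilon]$ we compute experiments $\tilde f_0=f_0,\tilde f_1,\dots,\tilde f_n$ with
$$F_\theta\tilde f_l\preceq_{1+\varepsilon,\eta}\tilde f_{l+1},\qquad\tilde f_{l+1}\preceq_{1+\varepsilon,\eta}F_\theta\tilde f_l. \tag{17}$$
All roundings use $b=\lceil C\kappa^9\log^2(B\kappa)\rceil$ bits, with $C$ large.

For (i), list the outcomes of $F_\theta\tilde f_l$, apply Lemma 2.6 with $\varphi=\varepsilon/(10n)$, and round. Each $\tilde f_l$ has $(B\kappa)^{O(1)}$ outcomes, so each list has length $(B\kappa)^{O(B)}$. With probability at least $2/3$, (17) holds for all $l$ and $\theta$.

For (ii), let $g$ be $M_\theta\tilde f_l$, rounded. Build $g^{\otimes B}$ one factor at a time. After each product, apply Lemma 2.7 with $2b$ in place of $b$, and round. Each stored experiment has at most $(Cb)^{2q}$ outcomes. By Lemmas 2.5 and 2.7, the result is within distance $CB\kappa^3(Cb)^{2q}2^{-b}\le\eta$ of $F_\theta\tilde f_l$. So (17) holds.

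In both cases, Lemma 2.2 and induction give
$$f_l^{\theta-\varepsilon}\preceq_{1+\varepsilon,\eta_l}\tilde f_l,\qquad\tilde f_l\preceq_{1+\varepsilon,\eta_l}f_l^{\theta+\varepsilon},\qquad\eta_l=(3K)^l\eta.$$
Accept $\theta$ if $\chi(\tilde f_n)\ge\Delta/4$. By Corollary 1.5, $\theta$ is accepted if $\theta>\theta_c+2\varepsilon$ and rejected if $\theta<\theta_c-2\varepsilon$. Output the smallest accepted value, or $1$ if there is none. The error is at most $4\varepsilon$. □

*Proof of Theorem 1.3.* We reduce from Set Cover, which is NP-hard [8]. An instance consists of subsets $V_1,\dots,V_r$ of a finite set $\mathcal C$ and an integer $t$. The question is whether some $t$ of the sets, with repetitions allowed, cover $\mathcal C$. By padding, we may assume that $t=2^k\ge2$, that $t\le r$, and that one of the sets is empty.

Let $\alpha=2^{-\ell}$, where $\ell=\lceil Ct\log_2(rt|\mathcal C|)\rceil$ with $C$ large. Put
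$$\beta=\alpha^8,\qquad\tau=\alpha^{12},\qquad m=14\ell-1.$$
The states are $0$, the pairs $(c,j)$ with $c\in\mathcal C\cup\{*\}$ and $1\le j\le k$, and the pairs $[s,j]$ with $1\le s\le r$ and $0\le j\le m$. Define a stochastic matrix $P$ by these rules:

- $0$ moves to $0$.
- $(c,j)$ moves to $(c,j-1)$ for $j\ge2$, and $[s,j]$ moves to $[s,j-1]$ for $j\ge1$.
- $(c,1)$ moves to $[s,m]$, with $s$ uniform among the indices for which $c\notin V_s$. For $c=*$ all indices are allowed.
- $[s,0]$ moves to $(*,k)$ with probability $s\tau$, and to $0$ otherwise.

The chain $M$ makes a $P$-step with probability $1-\beta$. Otherwise it *jumps* to $(c,k)$, with $c$ uniform in $\mathcal C$. This matrix has polynomial size. We show that $M$ is not solvable if there is no cover, and that $M_\theta$ is solvable for $\theta=1-\alpha^{23}$ if there is one. By monotonicity, both assertions of the theorem follow.

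*Suppose there is no cover.* We first claim that
$$\mu_{(*,k)}^n\le\sum_{c\in\mathcal C}\mu_{(c,k)}^n\qquad(n\ge k). \tag{18}$$
Condition on the jumps in the first $k$ levels and on the states below them. Their law is the same for all the root states in (18). The remaining vertices of $L_k$ receive a list of at most $t$ independent indices. The corresponding sets miss some $c\in\mathcal C$, and the list is at least as likely under $c$ as under $*$. This proves (18).

Let $a_n(i)=\sum\big(\sqrt{\mu_i^n}-\sqrt{\mu_0^n}\big)^2$. The squared Hellinger distance is jointly convex, and it is subadditive over products. So
$$a_{n+1}(i)\le2\sum_jP_{ij}\,a_n(j). \tag{19}$$

For $i=[s,0]$ there is a better bound. Let $g_i=\sum_jM_{ij}\mu_j^n$ and $\mu_*=\mu_{(*,k)}^n$. Then $|g_i-g_0|\le r\tau|\mu_*-\mu_0^n|$. By (18), $g_0\ge\beta(\mu_*+\mu_0^n)/|\mathcal C|$. Hence
$$a_{n+1}([s,0])\le2\sum\frac{(g_i-g_0)^2}{g_0}\le\frac{4|\mathcal C|r^2\tau^2}{\beta}\,a_n((*,k)).$$
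Combine this with $k+m$ applications of (19). The quantity $\max_sa_n([s,0])$ is multiplied by at most $2t|\mathcal C|r^2\alpha^2<1$ every $k+m+1$ levels, so it tends to $0$. By (19), every $a_n(i)$ tends to $0$. Thus $M$ is not solvable.

*Suppose the sets with indices $s_1,\dots,s_t$ form a cover.* Let $X(x)=s$ if $\sigma(x)=[s,m]$, and $X(x)=0$ otherwise. Put $\eta=\alpha^7$. Assume that, for the chain $M_\theta$, level $n$ yields an estimate of $X$ at the root with error probability at most $\eta$ for every root state. This is true for $n=0$. We prove it for $n+m+k+1$.

The noise $N_\theta$ acts somewhere in the first $m+k+1$ levels with probability at most $2t\alpha^9\le\eta/2$. So it suffices to achieve error $\eta/2$ when those levels follow $M$.

Apply the assumed estimate at every vertex of $L_{m+k+1}$. *Mark* a vertex of $L_{m+1}$ if the estimates at its $t$ descendants in that level read $s_1,\dots,s_t$. Let $\pi=(1-\beta)^{2t-2}r^{-t}$, so $\pi\ge\alpha$. The probability of a mark depends on the state of the vertex as follows:

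- In state $(*,k)$ it is within $t\eta$ of $\pi$.
- In state $(c,k)$ with $c\in\mathcal C$ it is at most $t\eta$, since the true values cannot form a cover.
- In any other state it is at most $\eta^2$, since all $t$ true values are $0$ and the errors are conditionally independent.

Let $Z$ be the number of marks, and let $\Lambda=2^{m+1}\tau\pi\ge1/\alpha$. Given the states on $L_m$, the marks are independent. Vertices of $L_{m+1}$ in states other than $(*,k)$ contribute at most $2^{m+1}(\beta t\eta+\eta^2)\le2$ to the conditional mean of $Z$.

A vertex of $L_m$ can be in state $[s,0]$ only if the root is in state $[s,m]$. In that case, by Markov's inequality, at least a fraction $1-1/(10r)$ of $L_m$ is in state $[s,0]$, except with probability $10rm\beta$. Outside this event, the conditional mean of $Z$ differs from $X\Lambda$ by less than $\Lambda/4$, where $X$ is the value at the root.

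Estimate $X$ by the integer nearest to $Z/\Lambda$. By Bernstein's inequality, the error probability is at most
$$10rm\beta+2e^{-\Lambda/(100r)}\le\eta/2.$$
This completes the induction. The root states $[1,m]$ and $0$ therefore remain distinguishable at all depths. □

## 3. General trees

The trees that arise from sparse random graphs are Galton–Watson trees, and the positive results carry over to them. Let the offspring number $\xi$ have mean $d$. Assume either that $\xi\le B$, or that $\xi$ is Poisson with $d\le B$. In the algorithmic statements the parameters of its law are rational.

The observer sees the first $n$ levels of the tree and the states on $L_n$. We define $\mu_i^n$, solvability, $\theta_c$ and $\chi_n$ from these data, without conditioning on survival.

**Theorem 3.1.** *Theorem 1.4, Corollary 1.5 and Theorem 1.2(ii) hold for these trees. Theorem 1.2(i) holds when $\xi\le B$.*

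*Proof.* Now $F_\theta f$ reveals $\xi$ together with an outcome of $(M_\theta f)^{\otimes\xi}$. Therefore
$$S_{F_\theta f}=\mathbb E\,S_{(M_\theta f)^{\otimes\xi}}.$$
Averaging the proof of Lemma 2.2 over $\xi$ gives the same conclusion, since $d\le B$. The garbling relations are unchanged. So the proof of Theorem 1.4(i) applies as written.

In the proof of Theorem 1.4(ii), replace $\sqrt B$ by $\sqrt d$ in the two cases and in the definition of $A$. Case 2 is otherwise unchanged, because
$$|\mathbb E(1+a)^\xi-1-da|\le B^2a^2\qquad\text{when }B|a|\le1.$$

In Case 1 we have $d\ge d|\lambda|^2\ge1+\varepsilon$. Subtract a constant from $\phi$ so that $|\phi_i|\le1$ for all $i$. Define $c_n$ by $M_{\theta+\varepsilon}^n\phi=\lambda^n\phi+c_n\mathbf 1$, and let
$$Y=(d\lambda)^{-n}\sum_{x\in L_n}\big(\phi(\sigma(x))-c_n\big).$$
For $x\in L_l$, let $W_x$ be the number of descendants of $x$ in $L_n$, divided by $d^{n-l}$. Then $\mathbb EW_x=1$, and
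$$\mathbb EW_x^2\le1+\frac{\operatorname{Var}\xi}{d(d-1)}\le1+\frac B\varepsilon.$$
Given the tree and the root state $i$, the mean of $Y$ is $W_{\mathrm{root}}\phi_i$. Its variance is at most $\sum_{l=1}^n|d\lambda|^{-2l}\sum_{x\in L_l}W_x^2$. Averaging over the tree, $Y$ has mean $\phi_i$, and
$$\mathbb E|Y|^2\le(1+B/\varepsilon)(1+1/\varepsilon)\le4B/\varepsilon^2.$$
Cauchy–Schwarz and (7) now give $\chi_n(\theta+\varepsilon)\ge\varepsilon^2/(8wB)\ge\Delta$. Corollary 1.5 follows as before, with the continuity of $\chi_n$ supplied by Lemma 2.5.

When $\xi\le B$, the randomized algorithm lists the outcomes for each value of $\xi$. The deterministic algorithm computes all the tensor powers it needs and forms their mixture, with $\xi$ revealed. It then rounds, applies Lemma 2.7, and rounds again. In the Poisson case we first condition on $\xi\le C(B+b)$. This changes each component of the experiment by at most $2^{-b}$ in total variation, which is harmless by Lemma 2.5. In each case (17) holds, and the rest of the proof is the same. □
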